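# Completeness for History-Free Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The game model of PCF due to Abramsky, Jagadeesan and Malacaria lives in a category whose morphisms are equivalence classes of history-free strategies. Its authors left open whether the hom-posets of this category are cpo's. We settle the question.

Completeness fails in general, already for increasing sequences of finite strategies on an effectively given game, and it is a $\Pi^1_2$-hard property of such games. On the other hand, it holds for a class of *tame* games which contains all countable games with trivial equivalence and is closed under the linear connectives and recursion on types. The tame games form a full, cpo-enriched subcategory. The proof rests on a Compactness Theorem for strategies. We also show that the strategies at every recursive linear type form an algebraic L-domain, which need not be a Scott domain.

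## 1 Introduction

The games of Abramsky, Jagadeesan and Malacaria [AJM00] rest on two ideas. A strategy is *history-free*: its next move is a function of Opponent's last move. Repeated use of an argument takes place in numbered copies of a game, and an equivalence on positions makes the numbering unobservable. The points of a game $A$ are equivalence classes of strategies, and they form a poset $\hat A$.

These two ideas interact badly with limits. A history-free strategy can store information in unobservable features of its moves, and read it back from Opponent's replies. In an increasing sequence of points, each term may use this hidden storage differently. The union of their behaviours is well defined, but it is not clear that any one function on moves produces it.

Whether $\hat A$ is always a cpo is left open in Section 2.9 of [AJM00]. Recursion is interpreted there using the weaker notion of a rational category. Completeness is recovered afterwards at the types of PCF, from an isomorphism with a domain of syntactic trees. That argument gives no information about other games.

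### The Results

Call a game *discrete* if its equivalence is the identity. Call it *generated* if it is built from countable discrete games by $\otimes$, $\multimap$, $\&$, $!$ and recursion on types. In Section 3 we define the larger class of tame games. Our results are as follows.

1. If $A$ is tame, then $\hat A$ is a cpo. Composition, tensor, currying and promotion are continuous. Hence the tame games form cpo-enriched linear and cartesian closed categories (Section 3).
2. If $A$ is generated, then $\hat A$ is an algebraic L-domain. It need not be bounded complete (Section 4).
3. In general $\hat A$ is not a cpo. Completeness fails at a first-order type over every uncountable ground type, and also for some countable games. It is $\Pi^1_2$-hard for effectively given games (Section 5).

The positive results use no syntax or definability theorem.

These results are narrower in scope than the full abstraction theorem of [AJM00], since they concern only the intensional category. Its extensional quotient is incomplete even at PCF types, by a theorem of Normann [Nor06].

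### Related Work

In the model of Hyland and Ong [HO00], strategies are not quotiented and directed suprema are unions. Replacing a strategy by its saturation under equivalence goes back to Baillot, Danos, Ehrhard and Regnier [BDER97]. Abramsky and Jagadeesan [AJ09] call a saturated strategy history-free when it has a history-free skeleton, and our Lemma 2.2 is essentially in their paper. In their terms, our question is whether having such a skeleton is preserved by directed unions.

Group actions on copy indices were introduced into game semantics by Melliès [Mel03]; see [CCW19, Paq22] for later treatments of uniformity. We borrow finite supports from Gabbay and Pitts [GP02]. Compactness of function spaces modulo a group with finitely many orbits on tuples is a familiar principle in model theory [BP15]. The back-and-forth argument of Section 3 adapts it to strategies.

## 2 The Model

We recall what we need from Section 2 of [AJM00].

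### 2.1 Games

A game $A$ has a set $M_A$ of moves. Each move is labelled as belonging to Opponent (O) or Player (P), and as a question or an answer. The positions form a non-empty prefix-closed set $P_A\subseteq M_A^\star$. They obey three global rules: O starts, the players alternate, and no prefix has more answers than questions. There is an equivalence $\approx$ on $P_A$ such that:

- **(e1)** equivalent positions have the same sequence of labels;
- **(e2)** prefixes of equal length of equivalent positions are equivalent;
- **(e3)** if $s\approx t$ and $sa\in P_A$, then $sa\approx tb$ for some $b$.

A game is *countable* if $M_A$ is. We write $I$ for the empty game, and $\Sigma$ for the discrete game with one question and one answer.

The games $A\otimes B$ and $A\multimap B$ have moves $M_A+M_B$; in the second, O and P are exchanged in $A$. The game $!A$ has moves $\omega\times M_A$, with one component for each index. In all three, a sequence is a position when:

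- it obeys the global rules;
- each answer lies in the component of the question it closes;
- its restriction to each component is a position.

The first two conditions depend only on the labels and on which moves share a component. We use this fact without further mention.

Two positions are equivalent when they visit the components in the same order and have equivalent restrictions. In $!A$ the indices may first be permuted. The product $A\& B$ takes the disjoint union of the moves, non-empty positions and equivalences of its factors.

### 2.2 Strategies

A *strategy* is a set $\sigma$ of even-length positions which contains $\epsilon$, is closed under even-length prefixes, and satisfies:

- **(h1)** if $sab,tac\in\sigma$, then $b=c$;
- **(h2)** if $sab,t\in\sigma$ and $ta\in P_A$, then $tab\in\sigma$.

It is determined by the partial function $\mathrm{fun}(\sigma)$ sending $a$ to $b$ whenever some $sab\in\sigma$. Define $\sigma\preceq\tau$ by

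$$sab\in\sigma,\quad t\in\tau,\quad sa\approx tc\quad\Longrightarrow\quad \exists d.\ tcd\in\tau\ \text{ and }\ sab\approx tcd .$$

Let $\mathrm{Str}(A)=\{\sigma\mid\sigma\preceq\sigma\}$. The relation $\preceq$ is a preorder on this set, and $\hat A$ is the associated poset. Its least element is $[\{\epsilon\}]$. A *cpo* is a directed-complete poset with a least element.

### 2.3 Shadows

Write $\langle s\rangle$ for the equivalence class of $s$, and $Q_A$ for the set of classes of even-length positions. The *shadow* of a strategy is

$$\mathrm{sh}(\sigma)=\{\langle s\rangle\mid s\in\sigma\}\subseteq Q_A .$$

Call $L\subseteq Q_A$ *prefix-closed* if $\langle sab\rangle\in L$ implies $\langle s\rangle\in L$. Shadows are prefix-closed by (e2).

**Lemma 2.1 (Recognition Lemma).** *Let $\sigma$ be a strategy and let $L\supseteq\mathrm{sh}(\sigma)$ be prefix-closed. Then $\sigma\in\mathrm{Str}(A)$ and $\mathrm{sh}(\sigma)=L$ if and only if*

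$$t\in\sigma,\quad\langle sab\rangle\in L,\quad sa\approx tc\quad\Longrightarrow\quad\exists d.\ tcd\in\sigma\ \text{ and }\ sab\approx tcd. \tag{R}$$

*Proof.* For the forward direction, choose a representative of $\langle sab\rangle$ in $\sigma$, and apply (e2) and $\sigma\preceq\sigma$.

Conversely, (R) has $\sigma\preceq\sigma$ as a special case. We prove $L\subseteq\mathrm{sh}(\sigma)$ by induction on length. If $\langle sab\rangle\in L$, then $s\approx t$ for some $t\in\sigma$. By (e3), $sa\approx tc$ for some $c$, and (R) applies. ∎

**Lemma 2.2 (Shadow Lemma).** *Let $\sigma,\tau\in\mathrm{Str}(A)$.*

1. *$\sigma\preceq\tau$ if and only if $\mathrm{sh}(\sigma)\subseteq\mathrm{sh}(\tau)$.*
2. *If $\langle sab\rangle,\langle tcd\rangle\in\mathrm{sh}(\tau)$ and $sa\approx tc$, then $sab\approx tcd$.*

*Proof.* (1) The forward direction is the induction on length just given. The converse follows from (R) for $\tau$.

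(2) We may assume $tcd\in\tau$. By (R), some $tcd'\in\tau$ is equivalent to $sab$. By (h1), $d'=d$. ∎

Thus $\hat A$ is a family of subsets of $Q_A$, ordered by inclusion.

### 2.4 The Category of Games

The category $\mathcal G$ has hom-posets $\mathcal G(A,B)=\widehat{A\multimap B}$. We use the following results of [AJM00, Sections 2.4–2.9].

- Composition $\sigma;\tau$, tensor, currying and promotion $\sigma^\dagger$ preserve membership of $\mathrm{Str}$ and are monotone for $\preceq$.
- The co-Kleisli category $K_!(\mathcal G)$ is cartesian closed and enriched in pointed posets. Its composition, pairing and currying are composites of these four operations and fixed morphisms.

Call a monotone map $\Phi:\mathrm{Str}(A)\to\mathrm{Str}(B)$ *finitary* if, whenever $s\in\Phi(\sigma)$, there is a finite $F\subseteq\sigma$ such that $s\in\Phi(\sigma')$ for every $\sigma'\in\mathrm{Str}(A)$ containing $F$.

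**Lemma 2.3.** *Composition, tensor, currying and promotion are finitary in each argument.*

*Proof.* By definition, a member of $\sigma;\tau$ is obtained by hiding the middle component of a sequence whose two restrictions are prefixes of members of $\sigma$ and $\tau$. One position from each argument therefore suffices.

The other three operations are defined on the inducing functions. Each value of the new function is a relabelling of one value of an old function. A position uses finitely many values, and each value of $\mathrm{fun}(\sigma)$ is witnessed by one member of $\sigma$. ∎

## 3 Completeness

### 3.1 Tame Games

Let $G$ be the group of permutations of $\omega$. An element $m$ of a $G$-set is *finitely supported* if there is a finite $C\subseteq\omega$ such that every permutation fixing $C$ pointwise fixes $m$.

**Lemma 3.1.** *A finite product of orbits of finitely supported elements has finitely many orbits under the diagonal action.*

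*Proof.* Suppose $m$ is supported by $\{c_1,\dots,c_k\}$. Then $(\pi c_1,\dots,\pi c_k)\mapsto\pi m$ is a well-defined equivariant map from the injective $k$-tuples onto the orbit of $m$. So the product is an equivariant image of an invariant subset of some $\omega^n$. The orbit of a tuple in $\omega^n$ is determined by which of its entries are equal. ∎

A game $A$ is **tame** if it is countable and $M_A$ carries a label-preserving action of $G$ such that:

- **(t1)** every move is finitely supported;
- **(t2)** if $s\in P_A$ and $\pi\in G$, then $\pi s\in P_A$ and $\pi s\approx s$;
- **(t3)** for each $s\in P_A$, the moves occurring in positions equivalent to $s$ lie in finitely many orbits.

We do not require the action to generate the equivalence. In particular, every countable game with finite equivalence classes is tame, using the trivial action.

By (t2), if $\sigma\in\mathrm{Str}(A)$ then $\pi\sigma\in\mathrm{Str}(A)$, and the two strategies have the same shadow.

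**Proposition 3.2.** *Tame games are closed under $\otimes$, $\multimap$, countable products and $!$.*

*Proof.* For the first three constructions, act separately on each component. Conditions (t1)–(t3) are inherited from the components.

On $!A$, put $\pi(i,m)=(\pi i,\pi m)$. Adding $i$ to a support of $m$ gives (t1). The restriction of $\pi s$ to copy $\pi i$ is $\pi(s{\upharpoonright}i)\approx s{\upharpoonright}i$, which gives (t2). A position visits finitely many copies, so the moves of equivalent positions lie in $\omega\times U$ for some finite union of orbits $U\subseteq M_A$. Lemma 3.1 gives (t3). ∎

**Recursive types.** Write $A\trianglelefteq B$ if $M_A\subseteq M_B$ with the same labels, $P_A=P_B\cap M_A^\star$, and each position of $A$ has the same equivalence class in both games. The connectives are monotone and continuous for this order in every argument. Following [AM95], $\mu X.T(X)$ is interpreted as the union of the chain $T^n(I)$.

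The actions above are defined by recursion on the structure of moves, so they agree along such chains. Each of (t1)–(t3) concerns a single move or a single equivalence class, and this lies in one member of the chain. Induction on type expressions therefore gives:

**Proposition 3.3.** *Every generated game is tame.*

### 3.2 The Extension Lemma

Fix a tame game $A$ and an ultrafilter $\mathcal U$ on a set $J$. "Almost all $j$" means all $j$ in some member of $\mathcal U$.

A family of moves $(x_j)_{j\in J}$ is *bounded* if almost all $x_j$ lie in one finite union of orbits. A *chart* with domain $D\subseteq M_A$ is a family of maps $e_j:D\to M_A$ with the following property: for each finite $F\subseteq D$ and almost all $j$, the map $e_j$ agrees on $F$ with some element of $G$.

**Lemma 3.4 (Extension Lemma).** *Let $e$ be a chart with finite domain.*

1. *Any given move can be added to the domain of $e$.*
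2. *If $(x_j)$ is bounded, then $e$ extends to a chart with finite domain containing a move $m$ such that $e_j(m)=x_j$ for almost all $j$.*

*Proof.* Let the domain be $\{m_1,\dots,m_k\}$. For almost all $j$, choose $\pi_j\in G$ agreeing with $e_j$ on it. Values at the remaining $j$ are immaterial.

(1) For a new move $m$, put $e_j(m)=\pi_jm$.

(2) By Lemma 3.1, almost all the tuples

$$(e_j(m_1),\dots,e_j(m_k),x_j)$$

lie in a finite union of orbits. Since $\mathcal U$ is an ultrafilter, almost all lie in a single orbit. Applying $\pi_j^{-1}$ to one of them, we find a tuple $(m_1,\dots,m_k,m)$ in this orbit. If $m=m_l$ for some $l$, then $x_j=e_j(m_l)$ for almost all $j$. Otherwise put $e_j(m)=x_j$. ∎

### 3.3 The Compactness Theorem

**Theorem 3.5 (Compactness Theorem).** *Let $A$ be tame, let $(\sigma_j)_{j\in J}$ be any family in $\mathrm{Str}(A)$, and let $\mathcal U$ be an ultrafilter on $J$. There is $\sigma\in\mathrm{Str}(A)$ such that:*

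1. *$\mathrm{sh}(\sigma)=\{q\in Q_A\mid q\in\mathrm{sh}(\sigma_j)\text{ for almost all }j\}$;*
2. *for each finite $F\subseteq\sigma$ and almost all $j$, there is $\pi\in G$ with $\pi F\subseteq\sigma_j$.*

*Proof.* Let $L$ be the set on the right of (1). It is prefix-closed. Write $f_j=\mathrm{fun}(\sigma_j)$.

*Choosing the moves.* Enumerate $M_A$ as $m_0,m_1,\dots$ and begin with the empty chart. At stage $n$, use Lemma 3.4(1) to put $m_n$ in the domain. If the family $f_j(e_j(m_n))$ is defined for almost all $j$ and is bounded, apply Lemma 3.4(2) to it.

The union of the stages is a chart $e$ with domain $M_A$, satisfying:

$(\dagger)$ If $f_j(e_j(c))$ is defined for almost all $j$ and is bounded, then there is a move $d$ with $f_j(e_j(c))=e_j(d)$ for almost all $j$.

Extend $e_j$ to sequences. For each sequence $s$ and almost all $j$, we have $e_j(s)=\pi s$ for some $\pi$. By (t2), $s$ is a position exactly when almost all $e_j(s)$ are positions, and in that case $e_j(s)\approx s$ for almost all $j$. Also, distinct moves have distinct images under almost all $e_j$.

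*The strategy.* Define

$$\sigma=\{s\mid e_j(s)\in\sigma_j\text{ for almost all }j\}.$$

This is a set of even-length positions which contains $\epsilon$ and is closed under even-length prefixes. It satisfies $\mathrm{sh}(\sigma)\subseteq L$. It also satisfies (2), because $F$ involves only finitely many moves.

If $sab,tac\in\sigma$, then (h1) for $\sigma_j$ gives $e_j(b)=e_j(c)$ for almost all $j$. So $b=c$.

If $sab,t\in\sigma$ and $ta\in P_A$, then almost all $e_j(ta)$ are positions. By (h2) for $\sigma_j$, we have $e_j(tab)\in\sigma_j$ for almost all $j$. So $tab\in\sigma$, and $\sigma$ is a strategy.

*The shadow.* By the Recognition Lemma, it remains to verify (R). Let $t\in\sigma$, $\langle sab\rangle\in L$ and $sa\approx tc$. For almost all $j$,

$$e_j(t)\in\sigma_j,\qquad\langle sab\rangle\in\mathrm{sh}(\sigma_j),\qquad sa\approx e_j(tc).$$

For these $j$, condition (R) for $\sigma_j$ supplies a move $x_j$ with

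$$e_j(tc)\,x_j\in\sigma_j,\qquad e_j(tc)\,x_j\approx sab .$$

The first statement says that $x_j=f_j(e_j(c))$. The second, together with (t3), says that $(x_j)$ is bounded. By $(\dagger)$ there is $d$ with $x_j=e_j(d)$ for almost all $j$. Hence $tcd\in\sigma$, and $tcd\approx e_j(tcd)\approx sab$ for almost all $j$. ∎

Part (1) says that the shadows form a closed, and hence compact, subset of $2^{Q_A}$.

### 3.4 Main Results

**Theorem 3.6 (Completeness Theorem).** *Let $A$ be tame. The shadows of members of $\mathrm{Str}(A)$ are closed under directed unions and filtered intersections. In particular, $\hat A$ is a cpo. Every finitary map on $\mathrm{Str}(A)$ preserves directed suprema.*

*Proof.* Let $(\sigma_j)_{j\in J}$ be directed. The sets $\{j\mid\sigma_i\preceq\sigma_j\}$ have the finite intersection property, so they all belong to some ultrafilter. For this ultrafilter, Theorem 3.5 gives $\sigma$ with

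$$\mathrm{sh}(\sigma)=\bigcup_j\mathrm{sh}(\sigma_j).$$

By the Shadow Lemma, $[\sigma]$ is the supremum. For a filtered family, use the sets $\{j\mid\sigma_j\preceq\sigma_i\}$ instead.

Now let $\Phi$ be finitary and $s\in\Phi(\sigma)$, with finite witness $F\subseteq\sigma$. By Theorem 3.5(2), $F\subseteq\pi^{-1}\sigma_j$ for some $j$ and $\pi$. Hence $s\in\Phi(\pi^{-1}\sigma_j)$. Since $\pi^{-1}\sigma_j\preceq\sigma_j$, monotonicity gives $\langle s\rangle\in\mathrm{sh}(\Phi(\sigma_j))$. Thus

$$\mathrm{sh}(\Phi(\sigma))\subseteq\bigcup_j\mathrm{sh}(\Phi(\sigma_j)).$$

The reverse inclusion also follows from monotonicity. ∎

Combining this with Lemma 2.3 and Propositions 3.2 and 3.3, we obtain:

**Theorem 3.7 (Enrichment Theorem).** *The full subcategory of $\mathcal G$ on the tame games is cpo-enriched, with continuous tensor, currying and promotion. Its co-Kleisli category is a cpo-enriched cartesian closed category. Both contain all generated games.*

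## 4 Algebraicity

At PCF types, $\hat A$ is a dI-domain [AJM00, Section 3.6]. This does not extend to linear types.

**Proposition 4.1.** *The points of $\;!(\Sigma\otimes\Sigma)\multimap\Sigma\otimes\Sigma$ do not form a bounded complete poset.*

*Proof.* Let $\sigma_l$ copy moves between the left output and the left factor of copy $0$, and ignore the right output. Define $\sigma_r$ symmetrically. These have two upper bounds: $\tau_=$ serves both outputs from copy $0$, while $\tau_{\ne}$ serves them from copies $0$ and $1$.

Any upper bound contains positions $q_l(i,q_l)(i,a_l)a_l$ and $q_r(j,q_r)$ for some $i,j$. By (h2) it contains their concatenation. The class of that concatenation lies in $\mathrm{sh}(\tau_=)$ only if $i=j$, and in $\mathrm{sh}(\tau_{\ne})$ only if $i\ne j$. So no upper bound lies below both $\tau_=$ and $\tau_{\ne}$. ∎

Suprema do exist relative to a given upper bound. An *algebraic L-domain* is an algebraic cpo in which every principal ideal is a complete lattice [AJu94]. To obtain this structure, we run two strategies together, letting Player store both of their indices in one index.

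### 4.1 Splittings

Let $p=(p_1,p_2):M_A\to M_A\times M_A$ be injective, with $p_1$ and $p_2$ preserving labels. Call a position $u$ *matched* if $p_1u\approx u\approx p_2u$. For $X\in\{O,P\}$, the map $p$ is an *$X$-splitting* if every matched $u$ satisfies:

- **(s1)** if $um\in P_A$ and $m$ is not an $X$-move, then $um$ is matched;
- **(s2)** if $(p_1u)m_1\approx(p_2u)m_2$ and $m_1$ is an $X$-move, then there is $m$ such that $p(m)=(m_1,m_2)$ and $um$ is a matched position.

**Lemma 4.2.** *Every generated game has an O-splitting and a P-splitting.*

*Proof.* For a discrete game, the diagonal map serves as both. For $\otimes$ and $\&$, use $X$-splittings on both components. For $A\multimap B$, use an $X$-splitting on $B$ and a splitting of the opposite polarity on $A$. In these cases a position is matched exactly when its restrictions are, and (s1) and (s2) follow componentwise.

For a P-splitting of $!A$, take a P-splitting of $A$ and put

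$$p(i,m)=\big((i,p_1m),(i,p_2m)\big).$$

Condition (s1) holds copy by copy. In (s2), a P-move cannot open a copy. The equivalence therefore forces $m_1$ and $m_2$ to have the same index, and we apply (s2) in that copy.

For an O-splitting of $!A$, fix a bijection $(i,j)\mapsto[i,j]$ from $\omega^2$ to $\omega$. Take an O-splitting of $A$ and put

$$p([i,j],m)=\big((i,p_1m),(j,p_2m)\big).$$

Now $u$ is matched exactly when its restrictions are matched and both coordinate projections are injective on the indices occurring in $u$. A P-move adds no index, so (s1) is inherited from $A$.

In (s2), let $i$ and $j$ be the indices of $m_1$ and $m_2$. The equivalence says that $i$ occurs in $p_1u$ at exactly the places where $j$ occurs in $p_2u$. So either $[i,j]$ occurs in $u$, or $i$ and $j$ are both new. In either case the projections remain injective when $[i,j]$ is included, and we apply (s2) for $A$ in copy $[i,j]$.

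These definitions agree along the chains defining recursive types. Each instance of (s1) or (s2) lies in one member of such a chain, so both conditions pass to the union. ∎

### 4.2 The Meet Lemma

**Lemma 4.3 (Meet Lemma).** *Suppose $A$ has a P-splitting, and $\sigma_1,\sigma_2\preceq\tau$ in $\mathrm{Str}(A)$. Then $\mathrm{sh}(\sigma_1)\cap\mathrm{sh}(\sigma_2)$ is the shadow of a member of $\mathrm{Str}(A)$.*

*Proof.* Let $L$ be this intersection, and put

$$\rho=\{u\mid u\text{ is matched},\ p_1u\in\sigma_1,\ p_2u\in\sigma_2\}.$$

This set contains $\epsilon$, is closed under even-length prefixes, and has $\mathrm{sh}(\rho)\subseteq L$. It satisfies (h1) because $p$ is injective.

For (h2), let $sab,u\in\rho$ and $ua\in P_A$. By (s1), $ua$ is matched. By (h2) for $\sigma_k$, we have $p_k(uab)\in\sigma_k$ for $k=1,2$. The classes of both positions lie in $\mathrm{sh}(\tau)$, and $p_1(ua)\approx p_2(ua)$. Lemma 2.2(2) gives $p_1(uab)\approx p_2(uab)$. By (s2) and injectivity of $p$, the sequence $uab$ is a matched position. Hence $uab\in\rho$.

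For (R), let $u\in\rho$, $\langle sab\rangle\in L$ and $sa\approx uc$. Again $uc$ is matched. Condition (R) for $\sigma_k$ gives $d_k$ such that $p_k(uc)d_k$ belongs to $\sigma_k$ and is equivalent to $sab$. By (s2) there is $d$ with $p(d)=(d_1,d_2)$ and $ucd$ matched. Then $ucd\in\rho$ and $ucd\approx sab$. The Recognition Lemma completes the proof. ∎

**Theorem 4.4 (Algebraicity Theorem).** *If $A$ is generated, then $\hat A$ is an algebraic L-domain.*

*Proof.* Identify points with their shadows, and let $x$ be a point. The principal ideal ${\downarrow}x$ is closed under binary intersections by Lemmas 4.2 and 4.3. It is closed under filtered intersections by Theorem 3.6. So it is closed under all non-empty intersections, and is a complete lattice.

For finite $F\subseteq x$, let $x_F$ be the least element of ${\downarrow}x$ containing $F$. If $x\subseteq y$, then $y_F\subseteq x_F\subseteq x$, and therefore $y_F=x_F$.

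We claim that $x_F$ is compact. Suppose $x_F\subseteq y=\bigcup_j y_j$, a directed union. Then $F\subseteq y_j$ for some $j$, and

$$x_F=(x_F)_F=y_F\subseteq y_j .$$

Finally, $x$ is the directed union of the points $x_F$. ∎

## 5 Incompleteness

We now show that both countability and a restriction on the equivalence are needed in Theorem 3.6. Since $\mathcal G(I,A)\cong K_!(\mathcal G)(I,A)\cong\hat A$, the examples apply to both categories.

### 5.1 Uncountable Ground Types

For a set $X$, let $F_X$ be the discrete game in which O asks a question $*$ and P answers with an element of $X$. Let $\mathbf{Bool}$ be the game of this kind with question $q$ and answers $\mathsf{tt},\mathsf{ff}$.

**Theorem 5.1.** *The points of $\;!F_X\multimap\mathbf{Bool}$ form a cpo if and only if $X$ is countable. If $X$ is uncountable, some increasing sequence has no upper bound.*

*Proof.* If $X$ is countable, the game is tame. Otherwise, choose distinct elements $x_0,x_1,\ldots\in X$ and a map $r:X\to\mathcal P(\omega)$ with uncountable image. Let $c$ inject the finite subsets of $\omega$ into the positive integers. Identify $n$ with $\{0,\dots,n-1\}$, and let $\sigma_n$ be induced by

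$$q\mapsto(0,*),\qquad (0,x)\mapsto(c(r(x)\cap n),*),$$

together with, for $S\subseteq n$ and $m<n$,

$$(c(S),x_m)\mapsto\begin{cases}\mathsf{tt}&m\in S,\\ \mathsf{ff}&m\notin S.\end{cases}$$

Thus $\sigma_n$ reads its argument twice. If it receives $x$ and then $x_m$ with $m<n$, it reports whether $m\in r(x)$.

Opponent never chooses an index. So if $s,t\in\sigma_n$ and $sa\approx tc$, then $sa=tc$. It follows that $\sigma_n\in\mathrm{Str}$. The shadow forgets the two indices, so $\mathrm{sh}(\sigma_n)\subseteq\mathrm{sh}(\sigma_{n+1})$.

Suppose $\tau$ is an upper bound, and let $g=\mathrm{fun}(\tau)$. Then $g(q)=(i,*)$ for some $i$, and $g(i,x)=(j_x,*)$ for some $j_x\in\omega$. Since $\tau$ lies above every $\sigma_n$,

$$r(x)=\{m\mid g(j_x,x_m)=\mathsf{tt}\}.$$

So $r(x)$ is determined by $j_x$, and $r$ has countable image. This is a contradiction. ∎

### 5.2 Games from Trees

Let $K\subseteq\omega$ be non-empty, and let $T\subseteq(2\times K)^\star$ be a tree, that is, a non-empty prefix-closed set. For a finite or infinite sequence $w$ over $2\times K$, write $\bar w$ for its sequence of first coordinates.

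We define a game $A_T$. Its O-moves are the questions $o$, $\mathsf{test}$ and $q_n$ for $n\in\omega$. Its P-moves are the answers $\mathsf{ok}$, $\mathsf{yes}$, $\mathsf{no}$ and the elements of $2\times K$. The positions are the prefixes of the sequences

$$o\ \mathsf{ok}\ q_0\,w_0\cdots q_{n-1}\,w_{n-1}\ \mathsf{test}\ v\qquad(n\geq 0,\ w\in(2\times K)^n),$$

where $v=\mathsf{yes}$ if $w\in T$, and $v=\mathsf{no}$ otherwise.

Two positions are equivalent if they agree after erasing the $K$-coordinates and identifying $\mathsf{yes}$ with $\mathsf{no}$. Conditions (e1) and (e2) are immediate. Condition (e3) holds because $\mathsf{test}$ always has an answer, and no other move is constrained by $T$.

**Lemma 5.2.** *Apart from its least element, $\hat A_T$ is isomorphic to the set of pairs $(x,\delta)$, with $x\in2^{\le\omega}$ and $\delta\in\{0,1\}$, such that*

$$\delta=1\ \Longrightarrow\ x=\bar w\text{ for some }w\text{ whose finite prefixes all lie in }T.$$

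*The order is the product of the prefix order and $0\le1$.*

*Proof.* A strategy other than $\{\epsilon\}$ is determined by its sequence $w$ of answers to $q_0,q_1,\dots$, and by its behaviour on $\mathsf{test}$.

Suppose it answers $\mathsf{test}$ somewhere. By (h2), it gives the same answer wherever $\mathsf{test}$ can be played against it. Immediately after $o\ \mathsf{ok}$, the only legal answer is $\mathsf{yes}$. So $\mathsf{yes}$ is legal after every finite prefix of $w$, and all these prefixes lie in $T$.

Conversely, every $w$ gives a strategy which ignores $\mathsf{test}$. If all finite prefixes of $w$ lie in $T$, it also gives a strategy which answers $\mathsf{yes}$.

For any of these strategies, $s,t\in\sigma$ and $sa\approx tc$ imply $sa=tc$. So they all belong to $\mathrm{Str}(A_T)$. The shadow records exactly $\bar w$ and whether $\mathsf{test}$ is answered. ∎

**Corollary 5.3.** *$\hat A_T$ is a cpo if and only if, whenever all finite prefixes of $x\in2^\omega$ have the form $\bar w$ with $w\in T$, there is an infinite branch $w$ of $T$ with $\bar w=x$.*

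*Proof.* If the condition fails at $x$, the sequence $(x{\upharpoonright}n,1)$ has no upper bound.

Suppose it holds, and take a directed set of pairs from Lemma 5.2. Its supremum $(x,\delta)$ in the product order either belongs to that set, or has $x$ infinite. In the second case, if $\delta=1$ the condition supplies the required branch. So $(x,\delta)$ is again a point. ∎

### 5.3 Effectively Given Games

As in [AJM00, Section 5.1], a game is *effectively given* if its labels, positions and equivalence are recursive under a numbering of its moves. A strategy is *recursive* if it is recursively enumerable. When $K$ and $T$ are recursive, $A_T$ is effectively given, uniformly in their indices.

**Theorem 5.4 (Incompleteness Theorem).**

1. *There is an effectively given game with an increasing sequence of finite strategies that has no upper bound. Hence neither $\mathcal G$ nor $K_!(\mathcal G)$ is cpo-enriched under $\preceq$, even when restricted to countable games.*
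2. *For effectively given $A$, the property that $\hat A$ is a cpo is $\Pi^1_2$-hard.*
3. *There is a tame, effectively given game with a uniformly recursive increasing sequence of finite strategies that has no recursive upper bound.*

*Proof.* (1) Take $K=\omega$, and let $T$ consist of the sequences $(0,k_0)\cdots(0,k_{n-1})$ with $k_0>\dots>k_{n-1}$. This tree has members of every finite length and no infinite branch. The points $(0^n,1)$ are represented by finite strategies and have no upper bound.

(2) Let $S\subseteq\omega$ be a $\Pi^1_2$ set. By the normal form for analytical predicates [Rog67], there are uniformly recursive trees $T_e$ over $2\times\omega$ such that

$$e\in S\iff\text{every }x\in2^\omega\text{ equals }\bar w\text{ for some infinite branch }w\text{ of }T_e .$$

Double all second coordinates in $T_e$. Then add all finite sequences whose second coordinates are odd and strictly decreasing. Call the resulting tree $T'_e$.

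The added sequences create no infinite branch. They ensure that every finite binary sequence is $\bar w$ for some $w\in T'_e$. By Corollary 5.3, $\hat A_{T'_e}$ is a cpo exactly when $e\in S$.

(3) Take $K=\{0,1\}$. The equivalence classes of $A_T$ are then finite, so $A_T$ is tame. Let $T\subseteq(\{0\}\times K)^\star$ be Kleene's tree, an infinite recursive binary tree with no recursive infinite branch [Rog67].

Searching $T$ for a member of length $n$ computes a finite strategy representing $(0^n,1)$. Any upper bound of these points answers $q_0,q_1,\dots$ along an infinite branch of $T$. If it were recursively enumerable, that branch would be recursive. ∎

Part (2) limits how far the Completeness Theorem can be sharpened. Tameness is a $\Sigma^1_1$ condition on an effectively given game, and no $\Sigma^1_2$ condition is both necessary and sufficient for completeness. Part (3) shows that the Compactness Theorem has no effective version for tame games: their recursive strategies need not have suprema even for recursive chains.
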